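\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\brk}[1]{\langle#1\rangle}
\newcommand{\rd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\lap}{\Delta}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lmb}{\lambda}
\newcommand{\sgm}{\sigma}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bgB}{\mathring{\mathbf{B}}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calA}{\mathcal{A}}
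\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\frkb}{\mathfrak{b}}
\newcommand{\pfstep}[1]{\medskip\noindent\textit{#1.}}

\begin{document}

\title[A short proof of sharp norm growth]{A short proof of sharp norm growth for the linearized Hall and electron magnetohydrodynamic equations near degenerate stationary solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong and Oh proved that the Hall- and electron-magnetohydrodynamic equations without resistivity, linearized around a planar magnetic field with a simple zero, have data of frequency $\lmb$ for which the $W^{s,p}$ norm of every energy-class solution grows like $e^{c_0(s+\frac12-\frac1p)\lmb t}$, on a time interval independent of $\lmb$. We give a short, self-contained proof of this theorem in its full range. As in the original argument, the solution is paired with a wave packet that approaches the zero set. Here the packet comes from one scalar function, written in closed form, which serves for both background geometries and for all three systems. The velocity enters only as a square-integrable force.
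\end{abstract}

\maketitle

\section{Introduction}

An incompressible plasma with velocity $\bfu$, magnetic field $\bfB$, viscosity $\nu\ge0$ and no resistivity is described, when the Hall effect is retained \cite{Light}, by
\begin{equation}\tag{Hall-MHD}\label{eq:hall}
\left\{\begin{aligned}
&\rd_t\bfu+\bfu\cdot\nb\bfu+\nb\mathbf{p}-\nu\lap\bfu=(\nb\times\bfB)\times\bfB,\\
&\rd_t\bfB+\nb\times((\nb\times\bfB)\times\bfB)=\nb\times(\bfu\times\bfB),\\
&\nb\cdot\bfu=\nb\cdot\bfB=0.
\end{aligned}\right.
\end{equation}
Discarding the motion of the fluid leaves the electron-MHD equation
\begin{equation}\tag{E-MHD}\label{eq:emhd}
\rd_t\bfB+\nb\times((\nb\times\bfB)\times\bfB)=0,\qquad\nb\cdot\bfB=0.
\end{equation}
The Cauchy problem is locally well-posed if resistivity is added \cite{CDL}, and for \eqref{eq:emhd} also near a nonzero uniform field \cite{JO-wp}. Near a field that vanishes on a hypersurface, Jeong and Oh \cite{JO1} showed that it is ill-posed. Their central result, on which the other theorems of that paper are built, is a lower bound for the Sobolev norms of solutions to the linearized equations. The purpose of this note is to give a simpler proof of that result.

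\subsection{Stationary solutions and linearized equations}
We write $\bbT=\bbR/2\pi\mathbb{Z}$, and $(\bbT,\bbR)$ for either $\bbT$ or $\bbR$. The background $\bgB$ is smooth, is bounded together with all of its derivatives, and is of one of two types:
\begin{enumerate}[label=(\alph*)]
\item $M=(\bbT,\bbR)_x\times(\bbT,\bbR)_y\times\bbT_z$ and $\bgB=f(y)\rd_x$, where $f(y_0)=0$ and $c_0:=\abs{f'(y_0)}>0$ for some $y_0$;
\item $M=\bbR^2_{x,y}\times\bbT_z$ and $\bgB=f(r)\rd_\theta$, where $f(r_0)=0$ and $c_0:=\abs{f'(r_0)}>0$ for some $r_0>0$.
\end{enumerate}
Here $(r,\theta)$ are polar coordinates and $\rd_\theta=x\rd_y-y\rd_x$. Put
\[
\calH b=(\nb\times b)\times\bgB+(\nb\times\bgB)\times b,
\]
and let $\bbP$ be the Leray projection. The linearization of \eqref{eq:hall} at $(0,\bgB)$ is\footnote{In \cite{JO1} the linearized system is displayed with the opposite sign of $\nb\times(u\times\bgB)$. Our proof works for either sign.}
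\begin{equation}\label{eq:hall-lin}
\rd_tu-\nu\lap u=\bbP\calH b,\qquad \rd_tb+\nb\times\calH b=\nb\times(u\times\bgB),\qquad\nb\cdot u=\nb\cdot b=0,
\end{equation}
and that of \eqref{eq:emhd} at $\bgB$ is
\begin{equation}\label{eq:e-lin}
\rd_tb+\nb\times\calH b=0,\qquad\nb\cdot b=0.
\end{equation}
Following \cite{JO1}, an \emph{$L^2$-solution} on an interval $I\ni0$ is a distributional solution that is bounded and weakly continuous in time with values in $L^2(M)$. If $\nu>0$, it is also required that $\nb u\in L^2(I;L^2)$. For a solution with data $u_0=0$ and $b_0\neq0$, we set
\begin{equation}\label{eq:K}
K=\frac1{\nrm{b_0}_{L^2}}\times
\begin{cases}
\nrm{(u,b)}_{L^\infty(I;L^2)}+\nrm{\nb u}_{L^2(I;L^2)}&\text{for \eqref{eq:hall-lin} with }\nu>0,\\
\nrm{(u,b)}_{L^\infty(I;L^2)}&\text{for \eqref{eq:hall-lin} with }\nu=0,\\
\nrm{b}_{L^\infty(I;L^2)}&\text{for \eqref{eq:e-lin}}.
\end{cases}
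\end{equation}
Note that $K\ge1$. Solutions with $K$ bounded in terms of $\bgB$, $\nu$ and a finite interval $I$ exist by \cite[Appendix~A]{JO1}. We use neither this fact nor uniqueness.

\subsection{Norm growth in Sobolev spaces}

\begin{maintheorem}[Sharp norm growth; Jeong--Oh \cite{JO1}]\label{thm:main}
Let $\bgB$ be of type (a) or (b). There are real-valued functions $G$ and $\frkb$ and a number $\lmb_0$, depending only on $\bgB$, with the following property. For an integer $\lmb\ge\lmb_0$, consider the data $u_0=0$ and
\begin{equation}\label{eq:data}
b_0=\begin{cases}
\cos(\lmb x+\lmb G(y))\,\frkb(x,y)\,e_z&\text{in case (a)},\\
\cos(\lmb\theta+\lmb G(r))\,\frkb(r)\,e_z&\text{in case (b)}.
\end{cases}
\end{equation}
Then every corresponding $L^2$-solution on $I$ of \eqref{eq:hall-lin} with $\nu\ge0$, or of \eqref{eq:e-lin}, satisfies
\begin{equation}\label{eq:growth}
\nrm{b(t)}_{W^{s,p}(M)}\ge c(s,p,\bgB,K)\,e^{c_0(s+\frac12-\frac1p)\lmb t}\,\nrm{b_0}_{W^{s,p}(M)}
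\end{equation}
for all $1\le p\le\infty$, all $s>-1$, and all $t\in I$ with $0\le t<\delta(\bgB,K)$. The constants $c$ and $\delta$ are positive.

The function $G$ is smooth. In case (a), $\frkb$ is a Schwartz function with compact support in $y$, and it may be chosen either compactly supported or real-analytic in $x$. In case (b), $\frkb\in C_c^\infty((0,\infty))$.
\end{maintheorem}

\begin{remark}
This contains all three parts of the sharp norm growth theorem of \cite{JO1}. That theorem concerns $z$-independent solutions and the range $s+\frac12-\frac1p\ge0$, in which $s\ge-\frac12$. As there, $\lmb_0$ does not depend on the solution, and $\delta$ does not depend on $\lmb$, $s$ or $p$.\footnote{Part~(2) of the statement in \cite{JO1} does not list $s,p$ among the arguments of $c$. The constant obtained in its proof depends on them, as recorded in \cite[Theorem~A]{JO-R3}.} The field $b_0$ is divergence-free, being vertical and independent of $z$. On $\bbT^3$ our $\frkb$ is independent of $x$, so $b_0$ has mean zero, as \cite{JO1} requires.
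\end{remark}

\subsection{Main ideas}
We keep the strategy of \cite{JO1}, which is to find a test field $w(t)$ that concentrates at the zero of $f$ while $\brk{b(t),w(t)}$ stays away from zero. Four observations shorten its implementation.

\subsubsection*{One scalar potential}
We never rewrite the equation for the weak solution $b$. Instead, with $X=\bgB\cdot\nb$, we insert
\begin{equation}\label{eq:w}
w=\nb\times(\rd_t\Theta\,e_z)+(X\lap\Theta)\,e_z
\end{equation}
into the definition of a distributional solution. Up to a term of order zero, the only error comes from $(\rd_t^2+X^2\lap)\Theta$. No operator has to be inverted, so no moment conditions are needed. The datum need not equal $w(0)$: it only has to correlate with it, and a vertical field does.

\subsubsection*{One explicit wave packet}
In the coordinates $(\theta,\log r)$, the operator $\rd_t^2+X^2\lap$ of case (b) is exactly an operator of case (a). Its WKB phase and amplitude are given by three one-variable integrals. All bounds then follow by differentiating a formula.

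\subsubsection*{Three norms in place of degeneration estimates}
We bound $w$ only in $L^q$, $H^1$ and $H^{-1}$. The last two bounds and the energy of $b$ confine the pairing to boundedly many dyadic frequencies. There, H\"older's inequality gives all $(s,p)$ at once.

\subsubsection*{The velocity as a force}
The term $\nb\times(u\times\bgB)$ is harmless as soon as $u\in L^2_tH^1$. For $\nu>0$ this is part of the definition of a solution. For $\nu=0$ it follows from the equation for $b+\nb\times u$. Thus the fluid needs no wave packet.

\subsection{Discussions}

\subsubsection*{Comparison with the original proof}
Several ingredients are taken from \cite{JO1}: testing by degenerating wave packets (inspired there by Ifrim--Tataru \cite{IT}), the form of $w$ as a stream function plus a vertical component, the principal part $\rd_t^2+X^2\lap$, and the phase. That paper also observes that $b+\nb\times u$ makes the velocity one derivative smoother, and uses this to design a fluid wave packet; we apply it to the solution itself. This combination of the fields appears earlier in \cite{Turner,CW}. Our amplitude is the classical Liouville--Green one \cite[Chapter~6]{Olver}.

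The following parts of \cite[Sections~2--4]{JO1} are no longer needed:
\begin{itemize}
\item the $(2+\frac12)$-dimensional reduction of weak solutions, and the four generalized energy identities with their justification by mollification;
\item the renormalization of the equation, and the characteristic and commutator estimates for the amplitude;
\item the inversion of $\rd_x$ and $\lap$ on wave packets, and the profiles with vanishing moments;
\item the decomposition of the packet in negative Sobolev spaces;
\item the separate constructions for the axisymmetric case and for the fluid.
\end{itemize}

\subsubsection*{Related works}
Jeong and Oh extended their wave packet construction and generalized energy estimate to $\bbR^3$ in \cite{JO-R3}. Both \cite{JO1} and \cite{JO-R3} point out that $z$-independence of the solution can be dropped. The method is applied to other degenerate dispersive equations in \cite{JO-disp,CJO}. Dai \cite{Dai} and Yang--Zhu \cite{YZ} obtain nonlinear norm inflation for electron MHD in a bounded range of regularities, by a different mechanism based on transport. We know of no proof of Theorem~\ref{thm:main} other than that of \cite{JO1} and its extension in \cite{JO-R3}. The nonlinear, Gevrey and dissipative theorems of \cite{JO1} are not reproved here.

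\subsection{Notation and conventions}
We write $\brk{v,w}=\int_Mv\cdot w$, without complex conjugation. Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ may depend on $\bgB$, on profiles fixed once and for all, and on the number of derivatives taken. They never depend on $\lmb$, $t$ or the solution, and other dependence is shown by subscripts.

Let $P_N$, $N=1,2,4,\dots$, be the inhomogeneous Littlewood--Paley projections on $M$, with real even symbols. We use Bernstein's inequalities and the embeddings $B^s_{p,1}\subset W^{s,p}\subset B^s_{p,\infty}$, that is,
\begin{equation}\label{eq:besov}
\sup_NN^s\nrm{P_Nv}_{L^p}\lesssim_{s,p}\nrm{v}_{W^{s,p}}\lesssim_{s,p}\sum_NN^s\nrm{P_Nv}_{L^p}\qquad(s\in\bbR,\ 1\le p\le\infty).
\end{equation}
For the Bessel potential norm see \cite[Section~6.2]{BL}; periodizing the kernels transfers these facts to $M$. Nothing else about $W^{s,p}$ is used, so any of the usual definitions may be adopted, including at $p=1,\infty$. The norm of a function outside the space is $+\infty$.

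\subsection{Organization of the paper}
Section~\ref{sec:test} derives the testing identity and introduces coordinates common to both backgrounds. Section~\ref{sec:wp} constructs the wave packet. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}, first for \eqref{eq:emhd} and then for \eqref{eq:hall}.

\section{Reduction to a scalar equation}\label{sec:test}

\subsection{The testing identity}
The field $\bgB$ is horizontal, divergence-free and independent of $z$. In particular $\nb\times\bgB=je_z$, where $j=j(x,y)$ has bounded gradient. Set
\[
X=\bgB\cdot\nb,\qquad L=\rd_t^2+X^2\lap.
\]

\begin{lemma}\label{lem:test}
Let $b$ be bounded and weakly continuous on $[0,t]$ with values in $L^2$. Suppose that, in the sense of distributions,
\begin{equation}\label{eq:forced}
\rd_tb+\nb\times\calH b=\calF,\qquad\nb\cdot b=0,
\end{equation}
with $\calF\in L^1(0,t;L^2)$. Let $\Theta\in C_c^\infty([0,t]\times M)$ be independent of $z$, and define $w$ by \eqref{eq:w}. Then
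\begin{equation}\label{eq:test}
\brk{b,w}\Big|_0^t=\int_0^t\Big(\brk{b,\nb\times(L\Theta\,e_z)-w^z\,\nb j}+\brk{\calF,w}\Big)\,\ud t'.
\end{equation}
\end{lemma}

\begin{proof}
We use $w$ as a test function in \eqref{eq:forced}; weak continuity gives the boundary terms in time. Since the curl is symmetric and the triple product is cyclic, this yields
\[
\brk{b,w}\Big|_0^t=\int_0^t\Big(\brk{b,\ \rd_tw+\nb\times((\nb\times w)\times\bgB)+je_z\times(\nb\times w)}+\brk{\calF,w}\Big)\,\ud t'.
\]
Write $w=\nb\times(\phi e_z)+\beta e_z$, so that $\nb\times w=\nb\beta\times e_z-\lap\phi\,e_z$. Then
\[
(\nb\times w)\times\bgB=(X\beta)e_z-e_z\times(\lap\phi\,\bgB),\qquad je_z\times(\nb\times w)=j\nb\beta.
\]
A horizontal, $z$-independent field $Y$ obeys $\nb\times(e_z\times Y)=(\nb\cdot Y)e_z$. Hence the field paired with $b$ equals
\[
\nb\times\big((\rd_t\phi+X\beta)e_z\big)+(\rd_t\beta-X\lap\phi)e_z+\nb(j\beta)-\beta\nb j.
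\]
With $\phi=\rd_t\Theta$ and $\beta=X\lap\Theta$, the first term is $\nb\times(L\Theta\,e_z)$ and the second vanishes. The third is orthogonal to $b$.
\end{proof}

\subsection{Common coordinates for the two backgrounds}\label{subsec:coord}
Define
\[
(\sgm,\eta,\rho)=(x,\ y-y_0,\ 1)\ \text{ in case (a)},\qquad(\sgm,\eta,\rho)=(\theta,\ \log(r/r_0),\ r)\ \text{ in case (b)}.
\]
The variable $\sgm$ ranges over $\Sigma=\bbT$ or $\bbR$, and $f$, $\rho$ are functions of $\eta$. In both cases the volume element is $\rho^2\,\ud\sgm\,\ud\eta\,\ud z$, and on $z$-independent functions $X=f\rd_\sgm$ and $\lap=\rho^{-2}(\rd_\sgm^2+\rd_\eta^2)$. Therefore
\begin{equation}\label{eq:L}
L=\rd_t^2+m(\eta)^2\,\rd_\sgm^2(\rd_\sgm^2+\rd_\eta^2),\qquad m=\pm f/\rho.
\end{equation}
We have $m(0)=0$, and we choose the sign so that $m'(0)=c_0$. Fix $\eta_1\in(0,1)$ with $0<m<\frac12$ on $(0,\eta_1]$. On the strip $0\le\eta\le\eta_1$, the changes of coordinates between $(x,y)$ and $(\sgm,\eta)$ have bounded derivatives of every order. From now on the two cases are treated together.

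\section{Construction of the degenerating wave packet}\label{sec:wp}

\subsection{Definitions and statement of the main proposition}
Let $G$, $T$, $S$ be the functions on $(0,\eta_1]$ that vanish at $\eta_1$ and satisfy
\begin{equation}\label{eq:GTS}
G'=\frac{\sqrt{1-m^2}}{m},\qquad T'=\frac1{m\sqrt{1-m^2}},\qquad S'=(1+m^2)\,T'.
\end{equation}
Since $m$ has a simple zero at $0$,
\begin{equation}\label{eq:smooth}
m/\eta,\quad\eta G',\quad\eta T',\quad\eta S'\quad\text{extend to smooth positive functions on }[0,\eta_1].
\end{equation}
The value of $\eta T'$ at $0$ is $c_0^{-1}$, so
\begin{equation}\label{eq:T}
T(\eta)=c_0^{-1}\log\eta+O(1).
\end{equation}

Fix a nonzero, nonnegative $\chi\in C_c^\infty((0,\eta_1))$. If $\Sigma=\bbT$, let $g=\zeta=1$. If $\Sigma=\bbR$, fix a nonzero, nonnegative $\zeta\in C_c^\infty(\bbR)$, and let $g$ be either $\zeta$ or $e^{-\sgm^2}$. The data in Theorem~\ref{thm:main} are
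\begin{equation}\label{eq:b0}
b_0=\cos(\lmb\sgm+\lmb G(\eta))\,\frkb\,e_z,\qquad\frkb=g(\sgm)\chi(\eta).
\end{equation}
Only the values of $G$ near $\operatorname{supp}\chi$ enter \eqref{eq:b0}. There $G$ may be replaced by a globally smooth function of $y$ or $r$, as the theorem requires.

The map $(\sgm,\eta)\mapsto(\sgm-S(\eta),T(\eta))$ is a diffeomorphism from $\Sigma\times(0,\eta_1)$ onto $\Sigma\times(-\infty,0)$. We may thus define $A\in C_c^\infty(\Sigma\times(-\infty,0))$, extended by zero, by
\[
A(\sgm-S(\eta),T(\eta))=\zeta(\sgm)\chi(\eta).
\]
For $\lmb\in\bbN$ and $\tau=\lmb t\ge0$, the potential of our wave packet is
\begin{equation}\label{eq:Theta}
\Theta=\lmb^{-3}e^{i\lmb\Phi}a,\qquad\Phi=\tau+\sgm+G(\eta),\qquad a=\frac{A\big(\sgm-S(\eta),\ \tau+T(\eta)\big)}{\sqrt{G'(\eta)}},
\end{equation}
extended by zero outside $0<\eta<\eta_1$. Its width and wavelength will be
\[
\ell=e^{-c_0\lmb t},\qquad h=\ell/\lmb.
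\]

\begin{proposition}\label{prop:wp}
The function $\Theta$ is smooth and has compact support in $[0,t]\times M$ for each $t>0$. Let $w$ be given by \eqref{eq:w}. For all $\lmb\in\bbN$ and $t\ge0$, the following hold.
\begin{itemize}
\item (error bound)
\begin{equation}\label{eq:error}
\nrm{\nb L\Theta(t)}_{L^2}\lesssim1;
\end{equation}
\item (degeneration) for $1\le q\le\infty$,
\begin{equation}\label{eq:degen}
\nrm{w(t)}_{L^q}\lesssim\ell^{\frac1q-\frac12},\qquad\nrm{w(t)}_{H^1}\lesssim h^{-1},\qquad\nrm{w(t)}_{H^{-1}}\lesssim h;
\end{equation}
\item (initial pairing) there are $\gamma>0$ and $\lmb_0$, depending only on $\bgB$, such that
\begin{equation}\label{eq:initial}
\abs{\brk{b_0,w(0)}}\ge\gamma\qquad\text{for }\lmb\ge\lmb_0.
\end{equation}
\end{itemize}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:wp}}\leavevmode

\pfstep{(i) Support and derivatives}
On the support of $a$, the quantity $\tau+T(\eta)$ lies in a fixed compact subset of $(-\infty,0)$. Hence $\eta$ stays away from $\eta_1$, and \eqref{eq:T} gives $\eta\simeq\ell$. For each $\eta$, the variable $\sgm$ is confined to a set of bounded measure. Thus $\Theta$ is smooth with compact support on bounded time intervals, and at time $t$
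\begin{equation}\label{eq:supp}
\text{the support has measure }\lesssim\ell,\qquad\text{and }\abs{f}\lesssim\ell\text{ on it}.
\end{equation}

Let $\calA$ be the set of finite sums of terms
\[
\lmb^{-n}\,\eta^{\frac12}\,\kappa(\eta)\,(\rd^\alpha A)\big(\sgm-S(\eta),\tau+T(\eta)\big),
\]
where the integer $n\ge0$, the multi-index $\alpha$ and $\kappa\in C^\infty([0,\eta_1];\mathbb{C})$ do not depend on $\lmb$. By \eqref{eq:smooth}, we have $a\in\calA$, and $\calA$ is preserved by $\rd_\tau$, $\rd_\sgm$ and $\eta\rd_\eta$. Since $\eta G'$ is smooth, $\calW=e^{i\lmb\Phi}\calA$ is preserved by
\[
\lmb^{-2}\rd_t,\qquad\lmb^{-1}\rd_\sgm,\qquad\lmb^{-1}\eta\rd_\eta.
\]
Each $W\in\calW$ is supported as in \eqref{eq:supp} and is $O(\ell^{1/2})$. As $\eta\simeq\ell\le1$ on the support, it follows that
\begin{equation}\label{eq:rule}
\abs{\nb^kW}\lesssim\ell^{\frac12}h^{-k}\qquad(W\in\calW,\ k\ge0).
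\end{equation}

\pfstep{(ii) Error bound}
By \eqref{eq:GTS}, $m^2(1+(G')^2)=1$. Conjugating \eqref{eq:L} by the phase therefore gives
\begin{equation}\label{eq:conj}
\lmb^{-2}e^{-i\lmb\Phi}L(e^{i\lmb\Phi}a)=(i\lmb+\rd_\tau)^2a+(i+\lmb^{-1}\rd_\sgm)^2(-\lmb^2+i\lmb D_1+D_2)a,
\end{equation}
where
\[
D_1=m^2(2\rd_\sgm+2G'\rd_\eta+G''),\qquad D_2=m^2(\rd_\sgm^2+\rd_\eta^2).
\]
Both $D_1$ and $D_2$ preserve $\calA$. Indeed, $m^2$ is $\eta^2$ times a smooth function, the functions $\eta G'$ and $\eta^2G''=\eta(\eta G')'-\eta G'$ are smooth, and $\eta^2\rd_\eta^2=(\eta\rd_\eta)^2-\eta\rd_\eta$.

Expand the right-hand side of \eqref{eq:conj} in powers of $\lmb$. The terms of order $\lmb^2$ cancel. The coefficient of $\lmb$ is
\[
i(2\rd_\tau-2\rd_\sgm-D_1)a=\frac{2i}{\sqrt{G'}}\Big(\rd_\tau-(1+m^2)\rd_\sgm-m^2G'\rd_\eta\Big)\big(\sqrt{G'}\,a\big).
\]
Since $m^2G'=1/T'$, the vector field in parentheses annihilates both $\tau+T(\eta)$ and $\sgm-S(\eta)$. So this coefficient vanishes too. The remaining terms carry nonpositive powers of $\lmb$ and belong to $\calA$. We conclude that $L\Theta\in\lmb^{-1}\calW$. By \eqref{eq:rule}, $\abs{\nb L\Theta}\lesssim\lmb^{-1}\ell^{1/2}h^{-1}=\ell^{-1/2}$, and \eqref{eq:error} follows from \eqref{eq:supp}.

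\pfstep{(iii) Degeneration}
Let $\phi=\rd_t\Theta\in\lmb^{-1}\calW$ and $v=\rd_\sgm\Theta\in\lmb^{-2}\calW$, so that $w=\nb\times(\phi e_z)+(f\lap v)e_z$. As $\lmb^{-1}=h/\ell$, the bound \eqref{eq:rule} reads
\[
\abs{\nb^k\phi}\lesssim\ell^{-\frac12}h^{1-k},\qquad\abs{\nb^kv}\lesssim\ell^{-\frac32}h^{2-k}.
\]
Using $\abs{f}\lesssim\ell$ and $h\le\ell$, we obtain $\abs{w}\lesssim\ell^{-1/2}$ and $\abs{\nb w}\lesssim\ell^{-1/2}h^{-1}$. With \eqref{eq:supp}, these give the first two bounds in \eqref{eq:degen}. For the third, write
\[
f\lap v=\nb\cdot(f\nb v-v\nb f)+v\lap f.
\]
Each of $\phi$, $f\nb v$ and $v$ is $O(\ell^{-1/2}h)$, and so has $L^2$ norm $O(h)$. Hence $\nrm{w}_{H^{-1}}\lesssim h$.

\pfstep{(iv) Initial pairing}
At $t=0$ we have $a=(G')^{-1/2}\zeta\chi$, a fixed function with compact support in $\{0<\eta<\eta_1\}$. The top-order term of $w^z=f\rho^{-2}\rd_\sgm(\rd_\sgm^2+\rd_\eta^2)\Theta$ arises when all three derivatives fall on the exponential. Since $1+(G')^2=\rho^2/f^2$,
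\[
w^z(0)=e^{i\lmb(\sgm+G)}\big(-i\,a/f+O(\lmb^{-1})\big).
\]
Therefore
\[
\brk{b_0,w(0)}=-\frac i2\int_M\big(1+e^{2i\lmb(\sgm+G)}\big)\frac{g\,\zeta\,\chi^2}{f\sqrt{G'}}+O(\lmb^{-1}).
\]
The oscillatory part is $O(\lmb^{-1})$ after an integration by parts in $\sgm$. The other part is independent of $\lmb$. It is nonzero, because $f$ has one sign for $0<\eta<\eta_1$. This proves \eqref{eq:initial}.\qed

\section{Proof of the norm growth theorem}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main} for \eqref{eq:emhd}}\label{subsec:e}
Let $b_0$ be as in \eqref{eq:b0} with $\lmb\ge\lmb_0$. Since $\nrm{b_0}_{L^2}\lesssim1$, we have $\nrm{b}_{L^\infty(I;L^2)}\lesssim K$. So that the argument also covers \eqref{eq:hall}, we assume only that $b$ solves \eqref{eq:forced} with
\begin{equation}\label{eq:force}
\nrm{\calF}_{L^1(0,t;L^2)}\lesssim Kt^{\frac12}\qquad\text{for }t\in I\cap[0,t_0],
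\end{equation}
where $t_0=t_0(\bgB)\in(0,1]$. For \eqref{eq:e-lin}, take $\calF=0$ and $t_0=1$.

\pfstep{(i) Size of the data}
We claim that
\begin{equation}\label{eq:data-size}
\nrm{b_0}_{W^{s,p}}\lesssim_{s,p}\lmb^s\qquad(s>-1).
\end{equation}
For each integer $k\ge0$ we have $\nrm{\nb^kb_0}_{L^p}\lesssim\lmb^k$, so $\nrm{P_Nb_0}_{L^p}\lesssim(\lmb/N)^k$ for $N>\lmb$. On the other hand,
\[
\lmb\,b_0^z=\rd_\sgm\big(\frkb\sin(\lmb\sgm+\lmb G)\big)-(\rd_\sgm\frkb)\sin(\lmb\sgm+\lmb G).
\]
The vector field $\rd_\sgm$ is divergence-free and is bounded on the support of $\frkb$. The first term on the right is thus the divergence of a field that is $O(1)$ in $L^p$, and $\nrm{P_Nb_0}_{L^p}\lesssim N/\lmb$. Using this for $N\le\lmb$, and the previous bound with $k>s$ for $N>\lmb$, we obtain \eqref{eq:data-size} from \eqref{eq:besov}.

\pfstep{(ii) Application of the testing identity}
Insert \eqref{eq:error}, \eqref{eq:force} and $\nrm{w}_{L^2}\lesssim1$ into Lemma~\ref{lem:test}. For $t\in I\cap[0,t_0]$, we get
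\[
\abs{\brk{b(t),w(t)}-\brk{b_0,w(0)}}\le C_1Kt^{\frac12},\qquad C_1=C_1(\bgB).
\]
Set $\delta=\min\{t_0,(\gamma/(2C_1K))^2\}$. By \eqref{eq:initial},
\begin{equation}\label{eq:lower}
\abs{\brk{b(t),w(t)}}\ge\gamma/2\qquad\text{for }t\in I\cap[0,\delta).
\end{equation}

\pfstep{(iii) Growth of Sobolev norms}
Fix such a $t$, and expand $\brk{b,w}=\sum_N\brk{P_Nb,w}$. The $H^{-1}$ and $H^1$ bounds in \eqref{eq:degen} give
\[
\abs{\brk{P_Nb,w}}\le\nrm{b}_{L^2}\nrm{P_Nw}_{L^2}\lesssim K\min\{Nh,(Nh)^{-1}\}.
\]
For $R\ge2$, the terms with $Nh\notin[R^{-1},R]$ therefore contribute $O(K/R)$. Choose $R=R(\bgB,K)$ so that this contribution is at most $\gamma/4$. There remain $O(\log R)$ terms. We estimate them by H\"older's inequality, \eqref{eq:besov}, and the first bound in \eqref{eq:degen} with $\frac1q=1-\frac1p$. By \eqref{eq:lower},
\[
\frac\gamma4\le\sum_{R^{-1}\le Nh\le R}\nrm{P_Nb}_{L^p}\nrm{w}_{L^q}\lesssim_{s,p,K}h^s\,\ell^{\frac12-\frac1p}\,\nrm{b(t)}_{W^{s,p}}.
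\]
Recalling that $h=\ell/\lmb$ and $\ell=e^{-c_0\lmb t}$, we arrive at
\[
\nrm{b(t)}_{W^{s,p}}\gtrsim_{s,p,K}\lmb^s\,e^{c_0(s+\frac12-\frac1p)\lmb t}.
\]
Together with \eqref{eq:data-size}, this is \eqref{eq:growth}.\qed

\subsection{Proof of Theorem~\ref{thm:main} for \eqref{eq:hall}}
The magnetic field in \eqref{eq:hall-lin} solves \eqref{eq:forced} with
\[
\calF=\nb\times(u\times\bgB)=(\bgB\cdot\nb)u-(u\cdot\nb)\bgB.
\]
By Section~\ref{subsec:e}, it suffices to verify \eqref{eq:force}. By the Cauchy--Schwarz inequality in time, this follows from
\begin{equation}\label{eq:uH1}
\nrm{u}_{L^2(0,t;H^1)}\lesssim K\qquad\text{for }t\in I\cap[0,t_0].
\end{equation}
If $\nu>0$, then \eqref{eq:uH1} holds with $t_0=1$ by the definition \eqref{eq:K} of $K$. If $\nu=0$, it is a consequence of the following lemma.

\begin{lemma}\label{lem:u}
There is $t_0=t_0(\bgB)\in(0,1]$ such that every $L^2$-solution of \eqref{eq:hall-lin} with $\nu=0$ and $u_0=0$ satisfies
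\[
\nrm{u}_{L^\infty(0,t;H^1)}\lesssim\nrm{(u,b)}_{L^\infty(0,t;L^2)}\qquad\text{for }t\in I\cap[0,t_0].
\]
\end{lemma}

\begin{proof}
Take the curl of the first equation in \eqref{eq:hall-lin} and add the second. The terms with $\calH b\in L^\infty_tH^{-1}$ cancel, since $\nb\times\bbP=\nb\times{}$. This leaves
\[
\rd_t(b+\nb\times u)=\nb\times(u\times\bgB).
\]
Define $(Vu)(t)=\int_0^t\bbP(u\times\bgB)\,\ud t'$ and $U=u-Vu$. Integrating in time and using $u_0=0$, we find
\[
\nb\times U=b_0-b,\qquad\nb\cdot U=0.
\]
By Plancherel's theorem, $\nrm{\nb U}_{L^2}=\nrm{b_0-b}_{L^2}$ at each time.

The map $u\mapsto\bbP(u\times\bgB)$ is bounded on $L^2$ and on $H^1$. Hence, if $t\le t_0$ with $t_0$ small, $V$ has norm at most $\frac12$ on both $L^\infty(0,t;L^2)$ and $L^\infty(0,t;H^1)$. The first of these bounds shows that
\[
\nrm{U}_{L^\infty(0,t;H^1)}\lesssim\nrm{(u,b)}_{L^\infty(0,t;L^2)}\qquad\text{and}\qquad u=\sum_{n\ge0}V^nU\quad\text{in }L^\infty(0,t;L^2).
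\]
The second shows that this series also converges in $L^\infty(0,t;H^1)$, with norm at most $2\nrm{U}_{L^\infty(0,t;H^1)}$.
\end{proof}

This establishes \eqref{eq:uH1} for every $\nu\ge0$ and completes the proof of Theorem~\ref{thm:main}.\qed

\end{document}
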